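\documentclass[prb,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SE}{{\cal S}_E}

\begin{document}

\title{Energy errors of atomic-orbital basis sets from a weighted projection of plane-wave results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atomic-orbital basis sets are often optimized by minimizing the ``spilling'' of projected plane-wave eigenstates, in the expectation that this also minimizes the energy. It is shown that the expectation becomes a rigorous statement if each eigenstate is projected with its own metric. The resulting energy spilling lies between one half of the band-energy error, at fixed chemical potential, and the whole of it. This holds for any basis, for metals as well as insulators, and for any system size and cutoff. The ratio tends to one as the basis improves. The same projection bounds the largest and the mean square error in the bands. No sum of squared distances from the eigenstates to the basis can guarantee a factor smaller than two. For the ordinary spilling and its gradient and kinetic-energy refinements the factor is at least $1+W/g$, $W$ being the valence width and $g$ the gap. The upper bound is extended to the self-consistent total energy, with constants given by the dielectric response of the reference system. Finally, a scheme for enlarging a basis without increasing its range is given, with a guarantee on its energy relative to the globally best well-conditioned enlargement of a given size. All results are analytical.
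\end{abstract}

\maketitle

\section{INTRODUCTION}

The accuracy of a calculation with linear combinations of atomic orbitals (LCAO) is largely decided when the orbitals are chosen. Plane waves (PW) avoid that choice, but too many of them are needed for large systems. It is therefore natural to use converged PW calculations of small systems to design the orbitals for large ones.

Two kinds of procedure are in use: ({\it i}) direct minimization of the energy of some reference systems~\cite{junquera,ozaki,blum}, and ({\it ii}) minimization of what is lost when the reference eigenstates are projected into the basis. The second was developed for solids by S\'anchez-Portal, Artacho, and Soler~\cite{SSC,SAS}, who called the lost norm the spilling. They found numerically that it correlates with the error in the energy bands, and concluded that the two procedures are qualitatively equivalent. Chen, Guo, and He built systematic basis sets on it~\cite{CGH}. Lin, Ren, and He added the gradient of the residual~\cite{LRH}, and Huang {\it et al.} have recently taken its kinetic energy as the objective~\cite{huang}. Canc\`es {\it et al.} proposed projecting in a Sobolev metric, and compared the result numerically with energy minimization~\cite{cances}.

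The theory of the Rayleigh--Ritz method supports these criteria only in part. The error in a level is equivalent to a squared approximation error once the basis is good enough, with constants that depend on the Hamiltonian~\cite{BO}. The majorization bounds of Knyazev and Argentati~\cite{KA} cover any number of levels, but they are one-sided. They also contain either the width of the spectrum, which grows with the cutoff, or tangents of angles, which diverge when a state is lost.

We introduce here a spilling that provides: ({\it i}) upper and lower bounds on the band energy within a universal factor of two, ({\it ii}) bounds on the individual and mean square band errors, ({\it iii}) an upper bound on the self-consistent total energy, and ({\it iv}) a global guarantee for basis optimization. We also show that the factor two is optimal, and that none of the earlier projection criteria admits any universal factor.

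One ingredient comes from quantum hypothesis testing. The minimum error in distinguishing two quantum states is bounded below by a harmonic mean, following Nussbaum and Szko{\l}a~\cite{NS}, and Cheng and Liu have recently proved the matching upper bound~\cite{CL}. The factor two in ({\it i}) can be deduced from their theorem once the basis error is written in the form given below. To our knowledge that formulation, the band-resolved inequality, and the remaining results are new. The derivations do not rely on Refs.~\cite{NS,CL}.

The paper is organized as follows. Section II defines the projection and states the main result. Section III specifies what is needed from the reference calculation. Section IV proves the bounds and compares them with those attainable by other criteria. Self-consistency is treated in section V and basis optimization in section VI. Section VII gives the conclusions.

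\section{DESCRIPTION OF THE METHOD}

Let $H$ be the self-consistent Hamiltonian of the reference calculation, with orthonormal eigenstates $\psi_\alpha$ and energies $E_1\le E_2\le\cdots$. Let $V$ be the subspace spanned by the basis and $P$ the orthogonal projector onto it. As in Ref.~\cite{SAS}, the LCAO levels $\tilde E_\alpha\ge E_\alpha$ are those of $H$ projected into $V$. We set $\tilde E_\alpha=+\infty$ for $\alpha>\dim V$. Everything below may be read for one ${\bf k}$ point and spin, or for all of them together.

Choose an energy $\mu$, with $N$ reference levels strictly below it. It is normally the Fermi level, but it can be raised to include conduction bands. The band errors and their sum are
\begin{equation}
\delta_\alpha=\min(\tilde E_\alpha,\mu)-E_\alpha ,\qquad
\Delta=\sum_{\alpha=1}^N\delta_\alpha .
\end{equation}
Thus $\Delta$ is the error in the band energy at chemical potential $\mu$. Fixed electron number is considered in section IV\,C.

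We write $\kappa_\alpha=\mu-E_\alpha>0$ and split $K=H-\mu$ into its positive and negative parts,
\begin{equation}
K=K_+-K_- ,\qquad
K_-=\sum_{\alpha=1}^N\kappa_\alpha|\psi_\alpha\rangle\langle\psi_\alpha| .
\end{equation}
The projector onto these $N$ states is called $\rho$, so that $K_+\rho=0$. The {\it energy spilling} is defined as
\begin{equation}
\label{def}
\SE=\sum_{\alpha=1}^N{\cal S}_\alpha ,\qquad
{\cal S}_\alpha=\min_{v\in V}\,
\langle\psi_\alpha-v|K_++\kappa_\alpha|\psi_\alpha-v\rangle .
\end{equation}
An error in $\psi_\alpha$ along an empty state $\psi_c$ is weighted by the excitation energy $E_c-E_\alpha$, and an error within the occupied space by $\kappa_\alpha$. Replacing the metric by the identity gives back $N$ times the spilling of Ref.~\cite{SAS}.

Let $v_\alpha$ be the minimizer and $e_\alpha=\psi_\alpha-v_\alpha$ the residual. The minimum condition is
\begin{equation}
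\label{normal}
(PK_+P+\kappa_\alpha)\,v_\alpha=\kappa_\alpha P\psi_\alpha ,
\end{equation}
which shows that $\|v_\alpha\|\le1$. For linearly independent orbitals $\phi_i$, with overlap matrix $S$, Hamiltonian matrix $H^{LCAO}$, and projections $t_{\alpha i}=\langle\phi_i|\psi_\alpha\rangle$, it gives
\begin{equation}
{\cal S}_\alpha=\kappa_\alpha-\kappa_\alpha^2\,t_\alpha^\dagger
\Big[H^{LCAO}-E_\alpha S+\sum_{\beta=1}^N\kappa_\beta t_\beta t_\beta^\dagger\Big]^{-1}t_\alpha .
\end{equation}
The matrix in brackets is positive definite. No empty state is needed.

Three $N\times N$ positive semidefinite matrices are formed from the projection,
\begin{equation}
A_{\alpha\beta}=\langle e_\alpha|K_+|e_\beta\rangle ,\quad
B_{\alpha\beta}=\sqrt{\kappa_\alpha\kappa_\beta}\,\langle e_\alpha|e_\beta\rangle ,\quad
R_{\alpha\beta}=\langle v_\alpha|v_\beta\rangle .
\end{equation}
With $\lambda_j$ denoting the $j$th largest eigenvalue, we put
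\begin{equation}
s_j=\lambda_j(A)+\lambda_j(B),\qquad
r=\lambda_N(R),\qquad
c=\frac1{\max(r,1/2)} .
\end{equation}
Then $\sum_js_j=\SE$ and $1\le c\le2$.

The main result is that, {\it for every $H$, $\mu$, and $V$},
\begin{equation}
\label{main}
\SE\le\Delta\le c\,\SE\le2\,\SE ,
\end{equation}
{\it and, for every set $I$ of $m$ levels among the first $N$},
\begin{equation}
\label{major}
\sum_{\alpha\in I}\delta_\alpha\le c\sum_{j=1}^m s_j .
\end{equation}
No gap is assumed, and the spilling need not be small. In particular, a basis that minimizes $\SE$ within any family has at most twice the smallest $\Delta$ in that family.

For a single basis, computing $\SE$ is no cheaper than diagonalizing the projected Hamiltonian. Its advantage lies in being a linear least-squares residual. It is a smooth function of the orbitals even when LCAO levels cross $\mu$, and it admits the optimization guarantee of section VI.

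\section{REFERENCE CALCULATIONS}

We work in the finite-dimensional space of the reference calculation. The orbitals are expanded in that space, and the $\psi_\alpha$ are exact eigenstates in it. The dimension does not enter Eqs.~(\ref{main}) and (\ref{major}).

The schemes of Refs.~\cite{LRH,huang} use only overlap and kinetic matrices, and the present one can be put in the same form. Let $T$ be the kinetic energy and $u_\pm$ bounds on the potential, including its nonlocal part, so that $T+u_-\le H\le T+u_+$. Suppose that all states below some energy $E_0>\mu$ have been computed, and let $\Pi$ project onto the rest. Define
\begin{equation}
K_+'=\sum_{\mu\le E_c<E_0}(E_c-\mu)|\psi_c\rangle\langle\psi_c|
+\Pi\,(T+u_+-\mu)\,\Pi .
\end{equation}
On the range of $\Pi$ we have $K\ge E_0-\mu$ and $K\le T+u_+-\mu\le K+u_+-u_-$. Therefore
\begin{equation}
\label{equiv}
K_+\le K_+'\le(1+\eta)K_+ ,\qquad
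\eta=\frac{u_+-u_-}{E_0-\mu} .
\end{equation}
The number $\eta$ is finite for metals too, and decreases as more empty states are computed. It is shown below that replacing $K_+$ by $K_+'$ costs only a factor $1+\eta$ in the lower bound.

\section{SPILLING ANALYSIS}

\subsection{Lower bound}

Let $\gamma$ project onto the LCAO eigenstates below $\mu$. There are at most $N$ of them, and
\begin{equation}
\label{helstrom}
\Delta=\Tr K\gamma+\Tr K_-=\Tr K_+\gamma+\Tr K_-(1-\gamma).
\end{equation}
The vector $\gamma\psi_\alpha$ is in $V$ and may be tried in Eq.~(\ref{def}). Since $K_+\psi_\alpha=0$,
\begin{equation}
\SE\le\Tr K_+\gamma\rho\gamma+\Tr K_-(1-\gamma)\le\Delta ,
\end{equation}
where $\gamma\rho\gamma\le\gamma$ has been used.

Equation (\ref{helstrom}) has the form of the error of a binary quantum test. More precisely, take the pair of operators $PK_+P+t(1-P)$ and $K_-$. For $t\to\infty$, their minimum testing error tends to $\Delta$, and their harmonic mean in the sense of Ref.~\cite{CL} tends to $2\SE$. This is the connection mentioned in the introduction.

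\subsection{Upper bound}

The projected states are not orthonormal and may even be linearly dependent. The first step is to build an admissible density matrix from them. Let
\begin{equation}
X=\sum_{\alpha=1}^N|v_\alpha\rangle\langle\psi_\alpha| ,\qquad Y=1-X ,
\end{equation}
so that $Y\psi_\alpha=e_\alpha$. We show that there is a $\gamma$ with
\begin{equation}
\label{trial}
0\le\gamma\le P,\qquad \gamma\le c\,XX^\dagger ,\qquad
\rho(1-\gamma)\rho\le c\,\rho Y^\dagger Y\rho .
\end{equation}

If $r>1/2$, take the projector onto the span of the $v_\alpha$,
$\gamma=\sum_{\alpha\beta}|v_\alpha\rangle R^{-1}_{\alpha\beta}\langle v_\beta|\le XX^\dagger/r$.
Since $(1-\gamma)X=0$, we also have $1-\gamma=Y^\dagger(1-\gamma)Y\le Y^\dagger Y$, and Eq.~(\ref{trial}) follows.

If $r\le1/2$, so that $c=2$, we use the operators
\begin{equation}
\label{half}
\begin{aligned}
Z&=X^\dagger X+Y^\dagger Y=\tfrac12+2(X-\tfrac12)^\dagger(X-\tfrac12)\ge\tfrac12 ,\\
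Z'&=XX^\dagger+YY^\dagger=\tfrac12+2(X-\tfrac12)(X-\tfrac12)^\dagger\ge\tfrac12 .
\end{aligned}
\end{equation}
The block columns $\binom{X}{Y}$ and $\binom{Y^\dagger}{-X^\dagger}$ have Gram matrices $Z$ and $Z'$, and hence full rank. Their ranges are orthogonal because $YX-XY=0$. By counting dimensions, the projectors onto the two ranges add up to the identity of the doubled space. The upper left block of that identity reads
\begin{equation}
XZ^{-1}X^\dagger+Y^\dagger Z'^{-1}Y=1 .
\end{equation}
Call the first term $\gamma$. It lies between 0 and 1 and has its range in $V$, so $\gamma\le P$. By Eq.~(\ref{half}), $\gamma\le2XX^\dagger$ and $1-\gamma\le2Y^\dagger Y$, as required. This construction is an explicit operator counterpart of the trace inequality of Ref.~\cite{CL}, from which the existence of such a $\gamma$ could also be obtained by duality.

The second step passes from $\gamma$ to the individual levels. We use Lidskii's theorem~\cite{bhatia}: for Hermitian $F$ and $G$ and any set $I$ of $m$ indices,
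\begin{equation}
\label{lidskii}
\sum_{\alpha\in I}[\lambda_\alpha(F+G)-\lambda_\alpha(F)]\le\sum_{j=1}^m\lambda_j(G).
\end{equation}
Applying it in two stages is a device taken from Ref.~\cite{AKPP}. Recall also that $LL^\dagger$ and $L^\dagger L$ have the same eigenvalues for any square matrix $L$. Define
\begin{equation}
p_\alpha=\lambda_\alpha(K_-^{1/2}\gamma K_-^{1/2})
=\lambda_\alpha(\gamma^{1/2}K_-\gamma^{1/2}),\qquad
q_\alpha=\lambda_\alpha(-\gamma^{1/2}K\gamma^{1/2}).
\end{equation}

Suppose $q_\alpha>0$. There is then an $\alpha$-dimensional space of vectors $x$ for which $y=\gamma^{1/2}x$ obeys
\begin{equation}
-\langle y|K|y\rangle\ge q_\alpha\|x\|^2\ge q_\alpha\|y\|^2 .
\end{equation}
The first inequality shows that $y\neq0$ for $x\ne0$, so these $y$ form an $\alpha$-dimensional subspace of $V$. The min-max principle gives $\mu-\tilde E_\alpha\ge q_\alpha$. Whatever the sign of $q_\alpha$, it follows that $q_\alpha\le\max(\mu-\tilde E_\alpha,0)=\kappa_\alpha-\delta_\alpha$, or
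\begin{equation}
\delta_\alpha\le(\kappa_\alpha-p_\alpha)+(p_\alpha-q_\alpha).
\end{equation}
Since $\kappa_\alpha=\lambda_\alpha(K_-)$, Eq.~(\ref{lidskii}) applies to both differences:
\begin{equation}
\sum_{\alpha\in I}\delta_\alpha\le\sum_{j=1}^m
\Big[\lambda_j\big(K_-^{1/2}(1-\gamma)K_-^{1/2}\big)
+\lambda_j\big(K_+^{1/2}\gamma K_+^{1/2}\big)\Big].
\end{equation}
By Eq.~(\ref{trial}) the first term is at most $c\lambda_j(K_-^{1/2}Y^\dagger YK_-^{1/2})=c\lambda_j(B)$. The second is at most $c\lambda_j(X^\dagger K_+X)=c\lambda_j(A)$, because $K_+v_\alpha=-K_+e_\alpha$. This proves Eq.~(\ref{major}), and $m=N$ completes the proof of Eq.~(\ref{main}).

The argument holds for any vectors $v_\alpha\in V$ of norm at most one. We may thus compute $v_\alpha$, $A$, $B$, and $c$ with $K_+'$ in place of $K_+$. By Eq.~(\ref{equiv}) the inequality (\ref{major}) remains true, and the modified spilling obeys
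\begin{equation}
\SE'/(1+\eta)\le\Delta\le2\,\SE' .
\end{equation}

It remains to see that $c\to1$ for good bases. The residual $e_\alpha$ is orthogonal to $v_\beta$ in the metric $K_++\kappa_\alpha$, which gives
$\langle\psi_\beta|e_\alpha\rangle=\langle e_\beta|1+K_+/\kappa_\alpha|e_\alpha\rangle$.
For every $\beta$ we have $1+K_+/\kappa_\alpha\le(K_++\kappa_\beta)/\kappa_N$. The Schwarz inequality then gives
$|\langle\psi_\beta|e_\alpha\rangle|\le({\cal S}_\alpha{\cal S}_\beta)^{1/2}/\kappa_N$,
so this matrix has norm at most $\SE/\kappa_N$. Hence $\|Xx\|\ge|\langle x|X|x\rangle|\ge1-\SE/\kappa_N$ for every normalized occupied $x$, and
\begin{equation}
c\le(1-\SE/\kappa_N)^{-2}\qquad\text{if }\SE<\kappa_N .
\end{equation}
This estimate is best used at each ${\bf k}$ separately.

\subsection{Bands, electron number, and temperature}

Taking $m=1$ in Eq.~(\ref{major}) bounds every $\delta_\alpha$ by $cs_1$. The inequalities for all $m$ together imply $\sum\delta_\alpha^2\le c^2\sum s_j^2$, and likewise for every symmetric norm~\cite{bhatia}. Combining this with the lower bound at each ${\bf k}$, we obtain
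\begin{equation}
\sum_{\bf k}\frac{\SE({\bf k})^2}{N({\bf k})}\le
\sum_{{\bf k},\alpha}\delta_\alpha({\bf k})^2\le
\sum_{\bf k}c({\bf k})^2\sum_js_j({\bf k})^2 .
\end{equation}
These are bounds on the mean square band error, the quantity whose correlation with the spilling was observed in Ref.~\cite{SAS}.

For a fixed number $N_e$ of electrons, order the levels of all ${\bf k}$ together and let $\Delta_e=\sum_{\alpha\le N_e}(\tilde E_\alpha-E_\alpha)$. Comparison term by term gives $\Delta(\mu)\le\Delta_e$ for $\mu\le E_{N_e+1}$, and $\Delta_e\le\Delta(\mu')$ for $\mu'\ge\tilde E_{N_e}$. Therefore
\begin{equation}
\label{fixed}
\SE(\mu)\le\Delta_e\le2\,\SE(\mu'),
\end{equation}
where $\mu$ and $\mu'$ may be taken as the PW and LCAO Fermi levels. In an insulator with $\mu$ in the gap, $\Delta_e=\Delta$ as long as no valence level is pushed above $\mu$. The condition $cs_1<\kappa_N$ ensures this.

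At finite temperature, let $f$ be the Fermi function. A level $E$ contributes $\int\min(E-\mu,0)\,[-f'(\mu)]\,d\mu$ to the grand potential. The error in the grand potential is then the average of $\Delta(\mu)$ with the weight $-f'$. It lies between the same average of $\SE(\mu)$ and twice that value.

\subsection{Comparison with other criteria}

We define the {\it distortion} of a criterion ${\cal C}(V)$ as
\begin{equation}
D=\sup_V(\Delta/{\cal C})\Big/\inf_V(\Delta/{\cal C}),
\end{equation}
over all subspaces with $\Delta>0$. It does not depend on the normalization of ${\cal C}$. A basis preferred by the criterion has at most $D$ times the energy error of its rival. Equation (\ref{main}) says that $D\le2$ for $\SE$.

Applied to the $N$ states below $\mu$, the criteria of Refs.~\cite{SAS,CGH,LRH,huang,cances} are all of the form
\begin{equation}
{\cal C}=\sum_{\alpha=1}^Nw_\alpha
\langle\psi_\alpha-L\psi_\alpha|M|\psi_\alpha-L\psi_\alpha\rangle ,
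\end{equation}
up to a constant. The positive metric $M$ is common to all states, and $L$ is either $P$ or the $M$-orthogonal projector onto $V$. We allow any $M$ and any weights $w_\alpha>0$, even if tuned to the material.

Take for $V$ the occupied space with one state $\psi_\alpha$ replaced by $\psi_\alpha\cos\theta+\psi_c\sin\theta$, where $\psi_c$ is empty. For small $\theta$, $\Delta=(E_c-E_\alpha)\sin^2\theta$. Only $\psi_\alpha$ has a residual, and ${\cal C}=w_\alpha m_c\theta^2+o(\theta^2)$. Here $m_c$ is $\langle\psi_c|M|\psi_c\rangle$ for $L=P$, and otherwise the squared $M$-distance from $\psi_c$ to the occupied space. In both cases it is independent of $\alpha$. Thus
\begin{equation}
\Delta/{\cal C}\to x_{\alpha c}=\frac{E_c-E_\alpha}{w_\alpha m_c} .
\end{equation}
If some $m_c$ vanishes, $D$ is infinite. Otherwise $D$ is at least the ratio of any two of these numbers.

At a given ${\bf k}$, let $W=E_N-E_1$, $g=E_{N+1}-E_N$, and $\Lambda=E_h-E_N$, where $h$ labels the highest state. For equal weights, which is the case in those references, we find
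\begin{equation}
D\ge x_{1,N+1}/x_{N,N+1}=1+W/g .
\end{equation}
For $M=1$ and equal weights, $D\ge x_{1h}/x_{N,N+1}=(\Lambda+W)/g$, which diverges with the cutoff. For arbitrary weights and metric,
\begin{equation}
D^2\ge\frac{x_{1,N+1}\,x_{Nh}}{x_{N,N+1}\,x_{1h}}=\frac{1+W/g}{1+W/\Lambda} .
\end{equation}

These results are collected in Table~\ref{table}. For silicon at $\Gamma$, with $g=2.55$ eV~\cite{SAS} and $W\approx12$ eV, $1+W/g$ is about 5.7. It is larger with semicore states, and it diverges at band contacts and for large metallic cells. The test subspaces need not be spanned by short-range orbitals, so the comparison concerns what a criterion guarantees and not its typical behavior.

The factor two cannot be lowered by a better choice of state-dependent metrics either. Consider any criterion $\sum_\alpha\min_{v\in V}\langle\psi_\alpha-v|M_\alpha|\psi_\alpha-v\rangle$ with positive definite $M_\alpha$. Take $K={\rm diag}(-1,a)$, $a>0$, and let $V$ be spanned by $u=(\cos\theta,\sin\theta)$. Then
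\begin{equation}
\Delta=\min\{1,(1+a)\sin^2\theta\},\qquad
\frac1{\cal C}=\frac{\langle u|M_1|u\rangle}{\det M_1\,\sin^2\theta}
=k_2\cot^2\theta+k_1\cot\theta+k_0 ,
\end{equation}
with $k_0,k_2>0$. The ratio $\Delta/{\cal C}$ tends to $(1+a)k_2$ for $\theta\to0$ and equals $k_0$ at $\theta=\pi/2$. At one of the two points $\cot\theta=\pm\sqrt a$ it is at least $ak_2+k_0$. Dividing by the smaller of the first two values gives
\begin{equation}
D\ge2-\frac1{1+a} ,
\end{equation}
which approaches 2 for large $a$.

\begin{table}
\caption{\label{table}Distortion of projection criteria with respect to the band-energy error. $W$ is the width of the occupied levels, $g$ the gap, and $\Lambda$ the extent of the spectrum above the occupied levels.}
\begin{tabular}{lll}
\hline\hline
Criterion & Metric & Distortion\\
\hline
Spilling~\cite{SAS,CGH} & $1$ & $\ge(\Lambda+W)/g$\\
With gradients~\cite{LRH} & $1-\nabla^2$ & $\ge1+W/g$\\
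Kinetic residual~\cite{huang} & $-\nabla^2$ & $\ge1+W/g$\\
Sobolev projection~\cite{cances} & $1-\nabla^2$ & $\ge1+W/g$\\
Any common metric and weights & $w_\alpha M$ & $\ge[(1+W/g)/(1+W/\Lambda)]^{1/2}$\\
\hline
$\SE'$ & $K_+'+\kappa_\alpha$ & $\le2(1+\eta)$\\
$\SE$ & $K_++\kappa_\alpha$ & $\le2$\\
\hline\hline
\end{tabular}
\end{table}

\section{SELF-CONSISTENCY}

So far the potential has been frozen, as in the Harris--Foulkes functional~\cite{harris}. For sufficiently fine discretizations, the self-consistent energy error is known to be quadratic in the error of the orbitals~\cite{CCM}. We give here an explicit bound that is valid for any basis with $\dim V\ge N$.

Consider lattice-periodic density matrices with $0\le\gamma\le1$ and $\Tr\gamma=N$, and the energy
\begin{equation}
{\cal E}[\gamma]=\Tr H_0\gamma+J[n_\gamma]+E_{xc}[n_\gamma].
\end{equation}
Here $H_0$ is the bare Hamiltonian, $n_\gamma$ the density, and $J$ the Hartree energy without its ${\bf G}=0$ term. Note that $J^{1/2}$ obeys the triangle inequality. We assume that the reference solution is $\rho$, with integer occupations and $N_e=N$. The error of the self-consistent LCAO calculation is
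$\Delta{\cal E}=\min_{\gamma\le P}{\cal E}[\gamma]-{\cal E}[\rho]$.

Two properties of the reference system are needed. The first is the largest eigenvalue $\epsilon$ of its random-phase dielectric matrix for lattice-periodic perturbations,
\begin{equation}
\label{eps}
\epsilon-1=\max_q\frac1{J[q]}\sum_{\alpha\le N<c}
\frac{|\langle\psi_c|\varphi_q|\psi_\alpha\rangle|^2}{E_c-E_\alpha},
\end{equation}
where $\varphi_q$ is the potential of the neutral periodic charge $q$. The second measures the Hartree self-energy of the states near $\mu$. For $\tau>0$ let $K_\tau=\max(|K|,\tau)$, let $N_\tau$ be the number of levels with $|E_\alpha-\mu|<\tau$, and put
\begin{equation}
U=\max_u\frac{\tau^2J[|u|^2]}{\langle u|K_\tau|u\rangle^2},
\end{equation}
over normalized Bloch functions $u$. This quantity does not grow when $\tau$ decreases. It is also bounded independently of the cutoff, since $K_\tau\ge\tau$, $K_\tau\ge T+u_--\mu$, and $J[|u|^2]\le{\rm const}\times\langle u|1+T|u\rangle^2$ by the Sobolev inequality.

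{\it If $E_{xc}$ is concave in the density}, as local exchange is, then for every $\tau>0$
\begin{equation}
\label{scf}
\Delta{\cal E}\le\Delta_e+
\Big[\sqrt{(\epsilon-1)\Delta_e}+\sqrt U\,\big(\Delta_e/\tau+N_\tau\big)\Big]^2 .
\end{equation}
{\it If $J+E_{xc}$ is convex}, then $\Delta{\cal E}\ge\Delta_e$. Both conditions hold in the Hartree approximation, and also when the exchange-correlation potential is kept frozen.

To prove this, write $\delta n=n_\gamma-n_\rho$ and
\begin{equation}
{\cal E}[\gamma]-{\cal E}[\rho]=\Tr K(\gamma-\rho)+J[\delta n]+{\cal R},
\end{equation}
where ${\cal R}$ is the part of the change in $E_{xc}$ beyond first order. For $\gamma\le P$ the first term is at least $\Delta_e$. Convexity gives $J[\delta n]+{\cal R}\ge0$, and hence the lower bound.

For the upper bound ${\cal R}\le0$. We take for $\gamma$ the LCAO ground state in the frozen potential, so that
$\Tr K_+\gamma+\Tr K_-(1-\gamma)=\Delta_e$.
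We split $\delta n=n_1+n_+-n_-$. Here $n_1$ comes from the elements $\gamma_{c\alpha}$ between empty and occupied states and their conjugates, while $n_\pm$ are the densities of
$\gamma_+=(1-\rho)\gamma(1-\rho)$ and $\gamma_-=\rho(1-\gamma)\rho$.

From $\gamma^2\le\gamma$ we have $\sum_\alpha|\gamma_{c\alpha}|^2\le\gamma_{cc}$ and $\sum_c|\gamma_{c\alpha}|^2\le1-\gamma_{\alpha\alpha}$. These give the known inequality~\cite{bach}
\begin{equation}
\sum_{\alpha\le N<c}(E_c-E_\alpha)|\gamma_{c\alpha}|^2\le\Delta_e .
\end{equation}
The Schwarz inequality and Eq.~(\ref{eps}) with $q=n_1$ now yield
\begin{equation}
J[n_1]={\rm Re}\sum_{\alpha\le N<c}\langle\psi_\alpha|\varphi_{n_1}|\psi_c\rangle\gamma_{c\alpha}
\le\sqrt{(\epsilon-1)J[n_1]\,\Delta_e},
\end{equation}
that is, $J[n_1]\le(\epsilon-1)\Delta_e$.

Next we diagonalize $\gamma_\pm$ in Bloch functions and apply the triangle inequality to their densities:
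\begin{equation}
J[n_+-n_-]^{1/2}\le\frac{\sqrt U}{\tau}\Tr K_\tau(\gamma_++\gamma_-)
\le\frac{\sqrt U}{\tau}(\Delta_e+\tau N_\tau).
\end{equation}
The last step uses $\Tr|K|(\gamma_++\gamma_-)=\Delta_e$ and $\gamma_++\gamma_-\le1$. Adding the two contributions to $J[\delta n]^{1/2}$ proves Eq.~(\ref{scf}).

For an insulator of gap $E_g$, take $\mu$ at midgap and $\tau=E_g/2$, so that $N_\tau=0$. If no valence level is pushed above $\mu$,
\begin{equation}
\Delta{\cal E}\le c\,\SE\Big[1+\Big(\sqrt{\epsilon-1}+2\sqrt{cU\SE}/E_g\Big)^2\Big].
\end{equation}
For a metal, let $d$ be a bound on the density of states such that $N_\tau\le d\tau$ at $\tau=(\Delta_e/d)^{1/2}$. Equations (\ref{scf}) and (\ref{fixed}) then give
\begin{equation}
\Delta{\cal E}\le2\,\SE(\mu')\Big[1+\Big(\sqrt{\epsilon-1}+2\sqrt{Ud}\Big)^2\Big].
\end{equation}
Neither bound requires a self-consistent calculation with the trial basis.

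For good bases in an insulator the first bound tends to $\epsilon\SE$, and the factor $\epsilon$ cannot be lowered. To see this in the Hartree approximation, let $q$ attain the maximum in Eq.~(\ref{eps}), and let $V$ be the occupied space of $H+t\varphi_q$. Only one density matrix is then admissible. To leading order in $t$, $\Delta_e=t^2(\epsilon-1)J[q]$ and $\delta n=-t(\epsilon-1)q$, so that $\Delta{\cal E}/\Delta_e\to\epsilon$.

\section{OPTIMIZATION OF ATOMIC BASIS SETS}

Optimizing radial functions is a nonconvex problem. Adding them one at a time is common practice~\cite{blum,CGH,huang,lehtola}, but we know of no bound relating the outcome to the best possible basis. Equation (\ref{main}) supplies one, because it turns the problem into least squares. The convergence argument below is the standard one for greedy approximation~\cite{barron,shalev,altschuler}. What is new is that it now controls the energy.

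A channel is specified by a species and an angular momentum. In each of finitely many channels we allow a finite-dimensional space of real radial functions vanishing beyond $r_c$, such as confined atomic states~\cite{sankey,SAS} or spherical waves~\cite{CGH}. Choose $C\ge0$ with $K_++\kappa_\alpha\le T+C$ for all $\alpha$, and define the norm $|f|^2=\langle fY_{lm}|T+C|fY_{lm}\rangle$.

Collect the reference states into a single vector $\Psi=(\psi_\alpha)$, and measure its component $\alpha$ with the metric $K_++\kappa_\alpha$. Several ${\bf k}$ points or structures simply add components. For a radial function $f$, let $\Phi_f$ take an array $x$ of coefficients, one for each state, atom, and magnetic quantum number, to the corresponding combinations of Bloch sums. Then $\Phi_f$ is linear in $f$, and $\SE$ is the squared distance from $\Psi$ to the sum of the ranges of the $\Phi_f$ in the basis.

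Let $\nu$ be the largest number of spheres of radius $r_c$, centered on atoms of one species, that cover a point. The Schwarz inequality, applied at each point to the functions and to their gradients, gives
\begin{equation}
\label{cover}
\|\Phi_fx\|^2\le\nu\,|f|^2|x|^2 .
\end{equation}
Truncation at the PW cutoff can only lower the $T+C$ norm, so it does not affect this bound.

The scheme starts from any basis $V_0$. At step $m$ it consists of: ({\it i}) computing the residual ${\bf e}_m=(e_\alpha)$, ({\it ii}) forming the quadratic form $G_m(f)=|\Phi_f^\dagger{\bf e}_m|^2$ in each channel, and ({\it iii}) adding the normalized $f$ with the largest $G_m(f)$. Only linear systems and eigenvalue problems are involved.

For comparison, take any basis $V_*$ obtained by adding $n$ allowed radial functions $f_j$ to $V_0$, orthonormal within each channel. Its conditioning is measured by a number $\omega>0$ such that
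\begin{equation}
\label{cond}
\Big\|w+\sum_{j=1}^n\Phi_{f_j}x_j\Big\|^2\ge\omega\sum_{j=1}^n|x_j|^2
\end{equation}
for all $x_j$ and all $w$ with components in $V_0$. {\it After $m$ steps the error obeys}
\begin{equation}
\label{greedy}
\Delta_m\le c\,\big[(1-t)\Delta_*+t\Delta_0\big],\qquad
t=\Big(1+\frac{m\omega}{4n\nu}\Big)^{-1},
\end{equation}
where $c\le2$ is that of the final basis. This holds for all such $V_*$, including the one of lowest energy. The number of primitive functions and their possible linear dependence do not enter.

To prove it, write ${\cal S}_m=\|{\bf e}_m\|^2$, ${\cal S}_*=\|{\bf e}_*\|^2$, and $z_m={\cal S}_m-{\cal S}_*$. The vector $y={\bf e}_0-{\bf e}_*$ has its components in $V_*$, and is therefore orthogonal to ${\bf e}_*$. So $\|y\|^2=z_0$, and $y=w+\sum_j\Phi_{f_j}x_j$ with $\sum_j|x_j|^2\le z_0/\omega$.

Let $\hat G_m$ be the maximum found in step ({\it iii}). The residual ${\bf e}_m$ is orthogonal to $w$, and $\langle{\bf e}_m,{\bf e}_0\rangle={\cal S}_m$. Hence
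\begin{equation}
\frac{z_m}2\le{\cal S}_m-{\rm Re}\langle{\bf e}_m,{\bf e}_*\rangle
={\rm Re}\sum_j\langle\Phi_{f_j}^\dagger{\bf e}_m,x_j\rangle
\le\sqrt{\hat G_m\,nz_0/\omega}.
\end{equation}
On the other hand, trying the coefficients $\Phi_f^\dagger{\bf e}_m/\nu$ for the added function and using Eq.~(\ref{cover}) gives ${\cal S}_{m+1}\le{\cal S}_m-\hat G_m/\nu$. As long as $z_{m+1}>0$, we then have
\begin{equation}
\frac1{z_{m+1}}-\frac1{z_m}\ge\frac{z_m-z_{m+1}}{z_m^2}\ge\frac{\omega}{4n\nu z_0}.
\end{equation}
It follows that $z_m\le tz_0$, which is also true once $z_m\le0$. Thus ${\cal S}_m\le(1-t){\cal S}_*+t{\cal S}_0$, and Eq.~(\ref{main}) gives Eq.~(\ref{greedy}).

The first step of the scheme also limits what any enlargement can achieve. We have
$z_0=\langle{\bf e}_0,y\rangle\le[\sum_jG_0(f_j)]^{1/2}(z_0/\omega)^{1/2}$.
The sum over orthonormal $f_j$ is at most that of the $n$ largest eigenvalues of $G_0$, taken over all channels. Therefore
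\begin{equation}
\Delta_*\ge{\cal S}_0-\frac1\omega\sum_{j=1}^n\lambda_j(G_0).
\end{equation}
This is a counterpart, for the energy and for a given basis size, of the lower bound on the spilling used in Ref.~\cite{SAS}. Like Eq.~(\ref{greedy}), it becomes weak when $\omega$ is small.

\section{CONCLUSIONS}

We have defined a spilling in which each reference state is projected with its own energy metric. It requires one self-consistent PW calculation per reference system. The conclusions are the following:

($i$) The band-energy error at fixed chemical potential lies between $\SE$ and $2\SE$ for every basis and every material. The qualitative equivalence between spilling and energy minimization proposed in Ref.~\cite{SAS} thus becomes a quantitative one.

($ii$) The residuals of the same projection bound the largest band error and the mean square band error, with no gap or smallness condition.

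($iii$) The factor two is optimal among sums of squared distances. Criteria with a metric common to all states have no universal factor.

($iv$) For concave exchange-correlation energies, the self-consistent error is bounded above by $\SE$ times an explicit screening factor. The lower bound has been proved only for convex functionals, and so not for the full local density approximation.

($v$) A basis can be enlarged at fixed range with a guarantee relative to the best well-conditioned enlargement, at the cost of using more functions than the latter.

These statements concern the reference systems themselves. Transferability to other environments is not addressed, and the size of the gain for practical basis sets remains to be tested numerically.

\end{document}
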